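\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Glauber dynamics of long-range spin glasses]{Infinite-volume Glauber dynamics for spin glasses with non-summable couplings}
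\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, at every positive temperature and for all times, the infinite-volume Glauber dynamics of an Ising spin glass whose couplings are independent, symmetric, and square summable up to a logarithmic factor. For couplings decaying like $|x-y|^{-\alpha}$ on $\Z^d$ this covers the whole range $\alpha>d/2$, whereas the classical existence theory requires $\alpha>d$. For every initial state chosen independently of the disorder, the quenched finite-volume laws converge in mean square, and the limit is the same for all volumes and all non-random boundary conditions. We also show that the limit is Markovian and solves the martingale problem for the Glauber rates.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a countable set. The subject of this article is the dynamics on $\{-1,1\}^S$ in which the spin at $x$ flips at rate
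\begin{equation}\label{eq.rates}
c_x(\sigma)=\tfrac12\big(1-\sigma_x\tanh(\beta h_x(\sigma))\big),
\qquad h_x(\sigma)=\theta_x+\sum_{y\neq x}J_{xy}\sigma_y .
\end{equation}
Here $\beta\in(0,\infty)$ is the inverse temperature and $\theta\in\R^S$ is an external field. The couplings $J_b=J_{xy}$, indexed by the \emph{bonds} $b=\{x,y\}$, are independent random variables with symmetric laws. Expectation over the couplings is denoted by $\EE$. The main example is the long-range spin glass
\begin{equation}\label{eq.power}
S=\Z^d,\qquad J_{xy}=\eps_{xy}|x-y|^{-\alpha},
\end{equation}
with identically distributed $\eps_{xy}$ of variance one; see Kotliar, Anderson and Stein \cite{kas}.

For a fixed configuration, the series in \eqref{eq.rates} converges almost surely in the model \eqref{eq.power} if and only if $\alpha>d/2$. If $d/2<\alpha\leq d$, however, it does not converge absolutely. The rates are then undefined at some configurations and continuous at none. Since the evolution correlates the spins with the couplings, it is not clear that it avoids the configurations at which the series diverges, or that distant regions have a small effect on a given spin.\medskip

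The equilibrium theory in this regime has a long history. Existence of the free energy was proved by Khanin and Sinai \cite{ks} and by van Enter and van Hemmen \cite{eh}, and the high-temperature phase was analysed by Fr\"ohlich and Zegarli\'nski \cite{fz}. Gandolfi, Newman and Stein \cite{gns} exhibited exotic states, which are caused by the lack of absolute convergence. The idea of formulating uniqueness in terms of boundary conditions that do not depend on the disorder appears in the work of Campanino, Olivieri and van Enter \cite{coe}.

Less is known about the dynamics. Liggett's existence theorem \cite[Theorem I.3.9]{liggett} requires the influences of the other spins on a given rate to be summable, and this fails for $\alpha\leq d$. The results of Ben Arous and Guionnet \cite{bg} and Grunwald \cite{grunwald} concern mean-field models, in which each coupling vanishes in the limit. Jensen, Read and Young \cite{jry} study the evolution of the model \eqref{eq.power} after a quench. They point out that the difficulties caused by non-summability have not been addressed for their dynamical construction, and they proceed on the assumption that these do no harm. To our knowledge, convergence of the dynamics in the infinite-volume limit has remained open for $d/2<\alpha\leq d$.\medskip

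We prove this convergence in the whole range, without using any geometry or translation invariance. Put $\Psi(t)=t^2\log^2(e/t)$ for $0\leq t\leq1$ and $\Psi(t)=1$ for $t\geq 1$. We assume that
\begin{equation}\label{eq.hyp}
\sup_{x\in S}\sum_{y\neq x}a_{xy}<\infty,\qquad\text{where } a_{xy}:=\EE\,\Psi(|J_{xy}|).
\end{equation}

Let $\cD=D([0,\infty);\{-1,1\})^S$ be the path space, with coordinate process $\sigma(t)$ and natural filtration $(\cF_t)$. A bounded measurable function on $\cD$ is \emph{$(A,T)$-local} if it depends only on the spins in the finite set $A$ up to time $T$. Let $\Lambda$ be finite and let $\eta\in[-1,1]^S$ take the values $\pm1$ on $\Lambda$. We write $\bP^J_{\Lambda,\eta}$ for the law of the dynamics \eqref{eq.rates} in $\Lambda$ which starts from $\eta|_\Lambda$ and in which $\sigma_y$ is replaced by $\eta_y$ for $y\notin\Lambda$. The choice $\eta=0$ outside $\Lambda$ gives \emph{free} boundary conditions. We regard $\bP^J_{\Lambda,\eta}$ as a measure on $\cD$ by setting the unused coordinates equal to $1$. Expectations on $\cD$ are denoted by $\bE$.

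\begin{thm}\label{t.main}
Assume \eqref{eq.hyp}. For every $\omega\in\{-1,1\}^S$ there are probability measures $\bP^J_\omega$ on $\cD$, depending measurably on $J$, with the following properties.
\begin{enumerate}
\item For every local function $F$,
\[
\lim_{\Lambda\uparrow S}\ \sup_{\eta}\ \EE\big|\bE^J_{\Lambda,\eta}F-\bE^J_\omega F\big|^2=0,
\]
where the supremum is over all $\eta\in[-1,1]^S$ that agree with $\omega$ on $\Lambda$.
\item For all $x$ and $t$, the series $h_x(\sigma(t))$ converges in probability under the joint law of couplings and paths. For almost every $J$ and every function $f$ of finitely many spins, the process
\begin{equation}\label{eq.mart}
f(\sigma(t))-\int_0^t\sum_x c_x(\sigma(u))\big[f(\sigma(u)^x)-f(\sigma(u))\big]\,du
\end{equation}
is a $\bP^J_\omega$-martingale. Here $\sigma^x$ is $\sigma$ flipped at $x$.
\item Let $\cP^J_\Lambda$ be the transition semigroup in $\Lambda$ with free boundary conditions. For $f$ as in (2) and $t,u\geq0$,
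\[
\bE^J_\omega\big[f(\sigma(t+u))\,\big|\,\cF_t\big]=\lim_{\Lambda\uparrow S}\cP^J_\Lambda(u)f(\sigma(t))
\]
in mean square under the joint law of couplings and paths.
\end{enumerate}
\end{thm}

Property (1) determines $\bP^J_\omega$ for almost every $J$, and (3) is a time-homogeneous Markov property. All estimates are uniform in $\omega$, so the initial state may also be random and independent of $J$. For the model \eqref{eq.power} we obtain a rate of convergence, and we show that the periodic model on a ring has the same limit.

Without the logarithm, \eqref{eq.hyp} would be a uniform version of the three-series condition, which is necessary for the rates to be defined at time zero. We do not know whether the logarithm can be removed. Uniqueness is meant in the sense of (1); we make no claim about arbitrary solutions of the martingale problem. Some restriction of this kind is natural, since (1) fails for boundary conditions that depend on $J$ (Section \ref{sect.exotic}).\medskip

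The proof is organized as follows. As in \cite{bg,grunwald}, we average over the disorder and obtain a process with memory. Its flip probabilities are averages under the conditional law of the couplings given the history of the spins. We average only over couplings below a threshold, which is chosen according to the number of updates at the two ends of the bond. The conditional law is then a small perturbation of a product measure, whatever the temperature and the time horizon.

In Section \ref{sect.tilt} we show by a cluster expansion that a bond affects the averaged flip probabilities only through its \emph{variance}. Thus the averaged process has summable influences, although the original process does not. In Section \ref{sect.dyn} we deduce a comparison theorem for averaged laws. Applying it to two replicas with the same couplings gives the quenched statements of Theorem \ref{t.main}. Section \ref{sect.ex} contains the examples.

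\section{Preliminaries}\label{sect.prelim}

\subsection{Normalization and weights}
The function $\sqrt\Psi$ is nondecreasing and concave, so $\Psi(ct)\leq\max\{1,c^2\}\Psi(t)$. We may therefore multiply $J$ and $\theta$ by $2\beta$ and assume that $\beta=\frac12$. Put
\[
\pi(v)=(1+e^{-v})^{-1}.
\]
In finite volume, every site then carries a Poisson clock of rate one, and when the clock at $x$ rings the spin is set to $s\in\{-1,1\}$ with probability $\pi(sh_x)$. On the strip $|\operatorname{Im}v|\leq1$ we have $\operatorname{Re}e^{\pm v}>0$. Hence $\pi$ is holomorphic and zero-free there, and
\begin{equation}\label{eq.strip}
|\pi(v)|\leq1,\qquad |(\log\pi)'(v)|=|1+e^v|^{-1}\leq1 .
\end{equation}
All kernels indexed by bonds are extended by zero to the diagonal.

\begin{lem}\label{l.metric}
Under \eqref{eq.hyp} there are $M\geq1$ and a pseudometric $\varrho$ on $S$ with finite balls such that
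\begin{equation}\label{eq.M}
\sum_y a_{xy}e^{\varrho(x,y)}\leq M\qquad\text{for all }x\in S.
\end{equation}
\end{lem}

\begin{proof}
Choose finite sets $S_1\subset S_2\subset\cdots$ with union $S$ such that $\sum_{x\in S_n}\sum_{y\notin S_{n+1}}a_{xy}\leq e^{-2n}$. Put $\ell(x)=\min\{n:x\in S_n\}$ and $\varrho(x,y)=|\ell(x)-\ell(y)|$. The bonds with $\varrho\geq2$ contribute at most $\sum_n e^{n+1}e^{-2n}$ to \eqref{eq.M}, and the others contribute at most $e\sum_ya_{xy}$.
\end{proof}

We fix any such $\varrho$ and $M$. For finite sets $A\subset\Lambda$ we abbreviate
\[
\epsilon(A,\Lambda):=\sum_{x\in A}e^{-\varrho(x,S\setminus\Lambda)} .
\]
This tends to zero as $\Lambda\uparrow S$.

\subsection{Products and spanning trees}
Let $(\xi_b)$ be finitely many independent random variables, and let $(f_z)$ be finitely many functions of them such that each variable occurs in at most two functions. Integrating out one variable at a time with the Cauchy--Schwarz inequality gives
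\begin{equation}\label{eq.finner}
\EE\prod_z|f_z|\leq\prod_z\|f_z\|_2 .
\end{equation}
This is a special case of Finner's inequality \cite{finner}.

Next, order the bonds in a finite set $X$ totally. Every connected graph on $X$ then has a unique minimal spanning tree. For a tree $\sT$ on $X$, let $\sT^+$ consist of $\sT$ and of all bonds that are larger than every bond on the path in $\sT$ between their endpoints. A connected graph $G$ has minimal spanning tree $\sT$ if and only if $\sT\subset G\subset\sT^+$. Grouping connected graphs into such intervals is an idea of Penrose; for the present version see \cite{py}.

\subsection{Cluster expansions}
Let $V$ be a finite set. A \emph{polymer} is a subset of $V$ with at least two points. For a complex function $\zeta$ on the polymers put
\[
\Xi(\zeta)=\sum_{\{X_1,\dots,X_n\}}\zeta(X_1)\cdots\zeta(X_n),
\]
where the sum is over all collections of pairwise disjoint polymers, including the empty collection. For a tuple $\Gamma=(X_1,\dots,X_n)$ of polymers, $n\geq1$, write $\zeta^\Gamma=\prod_k\zeta(X_k)$ and $\supp\Gamma=\bigcup_kX_k$. Let $\varphi(\Gamma)$ be its Ursell coefficient, including the factor $1/n!$. This number does not depend on $\zeta$, and it vanishes unless the intersection graph of $X_1,\dots,X_n$ is connected.

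We use the criterion of Koteck\'y and Preiss \cite{kp} in the following form; see \cite[Proposition 5.3 and Theorem 5.4]{fv}.

\begin{prop}\label{p.kp}
Suppose that $\nu\geq0$ and $\sum_{X\ni x}\nu(X)e^{|X|}\leq1$ for all $x\in V$. Then
\[
\sum_{\Gamma:\,x\in\supp\Gamma}|\varphi(\Gamma)|\,\nu^\Gamma\leq1\qquad\text{for all }x\in V,
\]
and $\Xi(\zeta)=\exp\big(\sum_\Gamma\varphi(\Gamma)\zeta^\Gamma\big)$ whenever $|\zeta|\leq\nu$.
\end{prop}

\section{Perturbation of product measures}\label{sect.tilt}

Time plays no role in this section. In the application, the variables $\xi_b$ will be the small couplings and $I$ will list the updates up to a given one.

\begin{hyp}\label{h.static}
Let $V\subset S$ be finite and let $N_y\geq1$, $y\in S$, be integers. Put $N_b=N_y+N_z$ for $b=\{y,z\}$, and let $\kappa=1/100$.
\begin{enumerate}
\item The numbers $q_b\geq0$ satisfy $\sum_zq_{yz}e^{\varrho(y,z)}\leq1/200$ for all $y\in S$.
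\item The real random variables $\xi_b$ are independent and centered, with
\[
|\xi_b|\leq\kappa/N_b,\qquad \EE\,\xi_b^2\leq\kappa^2q_b/N_b^2 .
\]
\item The set $I$ is finite, every $j\in I$ has a site $x_j\in V$, and at most $N_y$ indices have the site $y$. One index $i\in I$ is distinguished, and $x:=x_i$.
\end{enumerate}
\end{hyp}

By \emph{data} we mean numbers $v_j\in\R$ and $\chi_{jy}\in[-1,1]$, for $j\in I$ and $y\neq x_j$. Given data, let $g_j=\sum_y\chi_{jy}\xi_{x_jy}$, the series converging in $L^2$, and define
\begin{equation}\label{eq.p}
p(v,\chi)=\frac{\EE\prod_{j\in I}\pi(v_j+g_j)}{\EE\prod_{j\in I\setminus\{i\}}\pi(v_j+g_j)} .
\end{equation}

\begin{thm}\label{t.static}
Assume Hypothesis \ref{h.static}. There is a kernel $w:V\times S\to[0,\infty)$, depending only on $V$ and $q$, with the following properties.
\begin{enumerate}
\item $\sum_uw(z,u)e^{\varrho(z,u)}\leq C_0$ for all $z\in V$, where $C_0$ is an absolute constant.
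\item Let $D\subset S\setminus\{x\}$. Suppose that two sets of data satisfy $v_j=v_j'$ whenever $x_j\notin D$, and $\chi_{jy}=\chi'_{jy}$ whenever $x_j,y\notin D$. Then
\[
|p(v,\chi)-p(v',\chi')|\leq\sum_{u\in D}w(x,u).
\]
\end{enumerate}
\end{thm}

It is essential that no bound on the numbers $v_j$ is required.

\subsection{The expansion}
Fix data, a bond $b_0$, and a complex number $\tau$ with
\[
|\tau|\leq r:=\frac1{10N_{b_0}} .
\]
Let $g_j^\tau$ be $g_j$ with $\xi_{b_0}$ replaced by $\tau$. Let $I'$ be either $I$ or $I\setminus\{i\}$, and put
\[
F_z=\prod_{j\in I':\,x_j=z}\frac{\pi(v_j+g_j^\tau)}{\pi(v_j)},\qquad m_z=\EE F_z\qquad(z\in V).
\]
The function $F_z$ is bounded and depends only on the bonds containing $z$. We write $\EE_b$ for integration over the single variable $\xi_b$.

\begin{lem}\label{l.site}
We have $|m_z-1|\leq\frac12$. For every nonempty finite set $B$ of bonds containing $z$,
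\begin{equation}\label{eq.diff}
\Big\|\prod_{b\in B}(1-\EE_b)\frac{F_z}{m_z}\Big\|_2\leq|B|!\prod_{b\in B}\sqrt{q_b}.
\end{equation}
\end{lem}

\begin{proof}
Write $N=N_z$. Let $g$ be a sum of the variables $\xi_b$, $b\ni z$, with coefficients in $[-1,1]$. Then $\|g\|_2\leq\kappa/N$. Since $e^t\leq1+t+t^2$ for $|t|\leq1$, we also have $\EE e^{\pm2Ng}\leq e^{4\kappa^2}$. If $Y$ is a sum of at most $N$ terms of the form $|g|$, it follows by H\"older's inequality that
\begin{equation}\label{eq.Y}
\|Y\|_2\leq\kappa,\qquad\|e^Y\|_2\leq2 .
\end{equation}

By \eqref{eq.strip}, $|\log F_z|\leq Y+\frac1{10}$, where $Y=\sum_{j:x_j=z}|g_j^0|$. Using $e^t-1\leq te^t$, we obtain
\[
|m_z-1|\leq\big(\kappa+\tfrac1{10}\big)\cdot2e^{1/10}\leq\tfrac12 .
\]

For \eqref{eq.diff} we may assume that $b_0\notin B$, since otherwise the left side vanishes. Put $k=|B|$ and define $Y_B$ like $Y$, with the bonds in $B$ omitted. Regard $F_z$ as a function of the $k$ variables indexed by $B$. Consider the polydisc of radius $1/(2Nk)$ about a real point whose coordinates have modulus at most $\kappa/N$. On this polydisc all arguments of $\pi$ lie in the strip of \eqref{eq.strip}, and
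\[
|\log F_z|\leq Y_B+k\kappa+\tfrac12+\tfrac1{10}\leq Y_B+k .
\]
By Cauchy's estimate, the mixed derivative of first order in each of the $k$ variables is bounded at the centre by
\[
(2Nk)^ke^ke^{Y_B}\leq k!\,(2e^2N)^ke^{Y_B}.
\]

Let $\xi_b'$, $b\in B$, be independent copies of the $\xi_b$. Then $\prod_{b\in B}(1-\EE_b)F_z$ is the expectation over $\xi'$ of the oriented integral of this derivative over the box with corners $(\xi_b')$ and $(\xi_b)$. Since $Y_B$ is independent of these corners, \eqref{eq.Y} yields
\[
\Big\|\prod_{b\in B}(1-\EE_b)F_z\Big\|_2
\leq2\,k!\,(2e^2N)^k\prod_{b\in B}\|\xi_b-\xi_b'\|_2
\leq2\,k!\,(2\sqrt2e^2\kappa)^k\prod_{b\in B}\sqrt{q_b}.
\]
As $2\sqrt2e^2\kappa\leq\frac14$ and $|m_z|\geq\frac12$, this proves \eqref{eq.diff}.
\end{proof}

For a polymer $X\subset V$ define
\[
\bar\zeta(X)=\sum_{\sT}\ \prod_{b\in\sT}q_b\prod_{z\in X}\deg_\sT(z)!\,,
\]
where $\sT$ runs over the trees with vertex set $X$.

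\begin{lem}\label{l.polymer}
There are weights $\zeta(X)$, depending only on the functions $F_z$ with $z\in X$, such that $|\zeta|\leq\bar\zeta$ and
\[
\EE\prod_{z\in V}F_z=\Xi(\zeta)\prod_{z\in V}m_z .
\]
\end{lem}

\begin{proof}
A bond from $z$ to $S\setminus V$ occurs only in $F_z$. Let $f_z$ be obtained from $F_z/m_z$ by integrating out all such bonds. Then $\EE f_z=1$, the bound \eqref{eq.diff} holds for $f_z$, and we have to expand $\EE\prod_zf_z$.

For each bond $b=\{y,z\}\subset V$ introduce two real variables, one to be inserted into $f_y$ and the other into $f_z$. Let $\mu_b$ be the law of $(\xi_b,\xi_b)$ and let $\mu_b^0$ be the product of its marginals. Then
\[
\EE\prod_zf_z=\int\prod_zf_z\ \prod_bd\mu_b
=\sum_G\int\prod_zf_z\ \prod_{b\in G}d(\mu_b-\mu_b^0)\prod_{b\notin G}d\mu_b^0,
\]
where $G$ runs over all graphs on $V$. Since each $\mu_b^0$ is a product measure, every term factorizes over the connected components of $G$, and isolated vertices contribute $1$. The sum therefore equals $\Xi(\zeta)$, where $\zeta(X)$ is the sum of the contributions of the connected graphs on $X$.

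Group these graphs by their minimal spanning tree $\sT$. Summing over $\sT\subset G\subset\sT^+$ leaves the measure $\mu_b-\mu_b^0$ on the bonds of $\sT$, the measure $\mu_b$ on those of $\sT^+\setminus\sT$, and $\mu_b^0$ on all others. For functions $f,f'$ of one variable,
\[
\int f\otimes f'\,d(\mu_b-\mu_b^0)=\EE_b\big[(1-\EE_b)f\cdot(1-\EE_b)f'\big].
\]
The contribution of $\sT$ is thus $\EE\prod_{z\in X}\tilde f_z$, where $\tilde f_z$ arises from $f_z$ by applying $1-\EE_b$ for the bonds $b\ni z$ in $\sT$, and $\EE_b$ for the bonds $b\ni z$ outside $\sT^+$. The operators $\EE_b$ are commuting contractions on $L^2$. By \eqref{eq.finner} and \eqref{eq.diff}, the modulus of this contribution is at most
\[
\prod_{z\in X}\Big(\deg_\sT(z)!\prod_{b\in\sT,\,b\ni z}\sqrt{q_b}\Big)
=\prod_{b\in\sT}q_b\prod_{z\in X}\deg_\sT(z)!\,.\qedhere
\]
\end{proof}

For $z\in V$ and $y\in S$ put
\[
W(z,y)=\one_{\{z=y\}}+\sum_{\Gamma:\,z,y\in\supp\Gamma}|\varphi(\Gamma)|\,\bar\zeta^{\,\Gamma}.
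\]
This kernel depends only on $V$ and $q$.

\begin{lem}\label{l.W}
The weight $\nu(X)=|X|e^{\diam X}\bar\zeta(X)$ satisfies the assumption of Proposition \ref{p.kp}. Moreover, $\sum_yW(z,y)e^{\varrho(z,y)}\leq2$ for all $z\in V$.
\end{lem}

\begin{proof}
Consider a tree with $n$ bonds, rooted at $z$, and let $k_y$ be the number of children of the vertex $y$. The children can be ordered in $\prod_yk_y!$ ways, and
\[
\prod_y\deg(y)!\leq\prod_y(k_y+1)!\leq2^n\prod_yk_y!\,.
\]
There are at most $4^n$ unlabelled ordered rooted trees with $n$ bonds. For each of them, the sum of $\prod_bq_be^{\varrho(b)}$ over the positions of the non-root vertices is at most $200^{-n}$. The vertex set has $n+1\leq2^n$ points and diameter at most $\sum_b\varrho(b)$. Hence
\[
\sum_{X\ni z}\nu(X)e^{|X|}\leq e\sum_{n\geq1}(16e/200)^n\leq1 .
\]

If $\Gamma=(X_1,\dots,X_n)$ satisfies $\varphi(\Gamma)\neq0$ and $z\in\supp\Gamma$, then
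\[
\sum_{y\in\supp\Gamma}e^{\varrho(z,y)}\leq\prod_k|X_k|e^{\diam X_k}.
\]
The second assertion now follows from Proposition \ref{p.kp}.
\end{proof}

\subsection{Proof of Theorem \ref{t.static}}
In this proof $C$ denotes absolute constants. To \emph{switch off} a bond $b$ means to replace by zero all coefficients $\chi_{jy}$ with $\{x_j,y\}=b$.\medskip

{\it Step 1 --} We show that, for arbitrary data, switching off $b_0=\{y,u\}$ changes $p$ by at most $Cq_{b_0}\Omega$, where $\Omega=W(x,y)+W(x,u)$.

Let $Z^+(\tau)$ and $Z(\tau)$ denote $\EE\prod_zF_z$ for $I'=I$ and $I'=I\setminus\{i\}$, respectively. Both are holomorphic on $|\tau|\leq r$. By Lemmas \ref{l.polymer} and \ref{l.W}, each has the form
\[
\prod_zm_z\cdot\exp\Big(\sum_\Gamma\varphi(\Gamma)\zeta^\Gamma\Big),\qquad \tfrac12\leq|m_z|\leq\tfrac32,\quad|\zeta|\leq\bar\zeta .
\]
Changing $\tau$ affects only the factors $m_z$ with $z\in b_0$ and the terms whose support meets $b_0$. Passing from $Z$ to $Z^+$ affects only $m_x$ and the terms whose support contains $x$. With $R=Z^+/Z$, Proposition \ref{p.kp} therefore gives
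\[
C^{-1}\leq|Z(\tau)/Z(0)|\leq C,\qquad|R(\tau)|\leq C .
\]

We claim that $|R(\tau)-R(0)|\leq C\Omega$. If $x\in b_0$, this holds because $\Omega\geq1$. If $x\notin b_0$, then the factors $m_z$ cancel in $R(\tau)/R(0)$, and so do all terms except those whose support both contains $x$ and meets $b_0$. Thus $R(\tau)/R(0)$ is the exponential of a number of modulus at most $4\Omega$. Since $\Omega\leq2$, the claim follows.

Consequently, the holomorphic function
\[
G(\tau)=\frac{Z(\tau)}{Z(0)}\big(R(\tau)-R(0)\big)
\]
satisfies $G(0)=0$ and $|G|\leq C\Omega$ on $|\tau|\leq r$. By Cauchy's estimates, $|G(\tau)-G'(0)\tau|\leq C\Omega|\tau|^2/r^2$ for $|\tau|\leq r/2$. The variable $\xi_{b_0}$ is centered and bounded by $r/2$, so
\[
|\EE\,G(\xi_{b_0})|\leq C\Omega\,r^{-2}\,\EE\,\xi_{b_0}^2\leq Cq_{b_0}\Omega .
\]

Before the bond is switched off, \eqref{eq.p} equals $\pi(v_i)\,\EE Z^+(\xi_{b_0})/\EE Z(\xi_{b_0})$. Afterwards it equals $\pi(v_i)R(0)$. The difference is
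\[
\pi(v_i)\,\frac{\EE\,G(\xi_{b_0})}{\EE\,[Z(\xi_{b_0})/Z(0)]}.
\]
Since $Z$ is positive on the real axis, the denominator is at least $C^{-1}$. This completes Step 1.\medskip

{\it Step 2 --} We switch off, one after another, all bonds that meet $D$.

Along this sequence every $g_j$ converges in $L^2$, so \eqref{eq.p} converges to its value for the data with all these bonds switched off. By Step 1, the total change is at most
\[
C\sum_{u\in D}\sum_yq_{yu}\big(W(x,y)+W(x,u)\big).
\]
In the limit $g_j=0$ whenever $x_j\in D$, and the corresponding factors cancel in \eqref{eq.p}. The remaining factors are the same for $(v,\chi)$ and $(v',\chi')$. Hence (2) holds with
\[
w(z,u)=2C\Big(\sum_yW(z,y)q_{yu}+W(z,u)\Big).
\]
Assertion (1) follows from Lemma \ref{l.W}, Hypothesis \ref{h.static}(1) and the triangle inequality for $\varrho$.\qed

\section{The infinite-volume dynamics}\label{sect.dyn}

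\subsection{Comparison of averaged laws}
We shall need several systems made of two replicas. The following definition covers all of them.

Fix $T>0$. Independently of $J$, every site carries two independent Poisson clocks of rate one on $[0,T]$, with \emph{labels} $1$ and $2$. Every ring will receive an \emph{outcome} in $\{-1,1\}$. The \emph{record} $H_y(t)$ is the list of the times, labels and outcomes of the rings at $y$ strictly before $t$.

\begin{defn}
A \emph{scheme} is a family of measurable functions $\chi_{xy}(t,k,H)\in[-1,1]$ of a time, a label and a record, indexed by the ordered pairs $x\neq y$. We require that, for some finite set $V$, the functions $\chi_{xy}$ with $y\notin V$ depend only on the label. The rings in $V$ are processed in chronological order. A ring at $x$ with time $t$ and label $k$ has outcome $+1$ with conditional probability
\[
\pi\Big(\theta_x+\sum_yJ_{xy}\,\chi_{xy}(t,k,H_y(t))\Big).
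\]
The \emph{averaged law} of the scheme is the law of the records at time $T$, averaged over $J$.
\end{defn}

The sum over $y\notin V$ converges almost surely by the three-series theorem, since $\Psi(t)\geq t^2\wedge1$. Enlarging $V$ does not change the law of the records in the original set.

\begin{thm}\label{t.compare}
Let $A\subset\Lambda$ be finite, and let $\chi,\chi'$ be schemes with $\chi_{xy}=\chi'_{xy}$ for all $x,y\in\Lambda$. Then the averaged laws of the records in $A$ have total variation distance at most $C\epsilon(A,\Lambda)$, where $C$ depends only on $M$ and $T$.
\end{thm}

The last step of the proof is the familiar counting of paths of disagreement; see for instance \cite{hs}.

\begin{proof}
Choose a finite set $V\supset\Lambda$ that serves for both schemes.\medskip

{\it Step 1 --} We condition on the clocks and on the large couplings.

For $y\in V$ let $N_y$ be one plus the number of rings at $y$, and put $N_y=1$ for $y\notin V$. Set
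\[
q_b=\frac{a_b}{200M},\qquad\lambda=\kappa^{-1}\sqrt{200M},\qquad\delta_b=e^{-\lambda N_b}.
\]
Call the bond $b$ \emph{large} if $|J_b|>\delta_b$, and put $\xi_b=J_b\one_{\{|J_b|\leq\delta_b\}}$. Given the clocks, bonds are large independently of each other, with probability at most
\begin{equation}\label{eq.large}
a_b/\Psi(\delta_b)\leq a_be^{2\lambda N_b}.
\end{equation}
In particular, almost surely every site lies in finitely many large bonds.

Let $\cC$ be the $\sigma$-algebra generated by the clocks and the variables $J_b-\xi_b$. Given $\cC$, the $\xi_b$ are independent and symmetric, and $|\xi_b|\leq\delta_b\leq\kappa/N_b$. If $b$ is large, then $\xi_b=0$. Otherwise $\xi_b$ has the law of $J_b$ conditioned on $|J_b|\leq\delta_b$. This conditioning does not increase the mean of $\Psi(|J_b|)$, because $\Psi$ is nondecreasing. In both cases,
\[
\EE[\xi_b^2\,|\,\cC]\leq\frac{a_b}{\log^2(e/\delta_b)}\leq\frac{a_b}{\lambda^2N_b^2}=\frac{\kappa^2q_b}{N_b^2}.
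\]
Thus parts (1) and (2) of Hypothesis \ref{h.static} hold conditionally on $\cC$. The kernel $w$ of Theorem \ref{t.static} is not random.

Number the rings chronologically, and let $x_j,t_j,k_j,o_j$ be the site, time, label and outcome of ring $j$. Put
\[
\hat\chi_{jy}=\chi_{x_jy}(t_j,k_j,H_y(t_j)),\qquad
\hat v_j=\theta_{x_j}+\sum_y(J_{x_jy}-\xi_{x_jy})\hat\chi_{jy}.
\]
These numbers are determined by $\cC$ and $o_1,\dots,o_{j-1}$. Given $\cC$, a prescribed sequence $o_1,\dots,o_i$ has probability
\[
\EE\Big[\prod_{j\leq i}\pi\Big(o_j\hat v_j+\sum_yo_j\hat\chi_{jy}\xi_{x_jy}\Big)\,\Big|\,\cC\Big].
\]
Hence the probability $p_i$ that $o_i=+1$, given $\cC$ and the earlier outcomes, is the ratio \eqref{eq.p} for $I=\{1,\dots,i\}$ and the data $v_j=o_j\hat v_j$, $\chi_{jy}=o_j\hat\chi_{jy}$, with $o_i$ set to $+1$. The same holds for the second scheme, whose quantities carry a prime.\medskip

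{\it Step 2 --} We couple the two averaged laws.

Use the same clocks and the same large couplings for both schemes. Generate the outcomes successively, so that $o_i\neq o_i'$ with conditional probability $|p_i-p_i'|$. All sites outside $\Lambda$ are \emph{marked} from the start. An unmarked site becomes marked at one of its rings if a large bond joins it to a site that is already marked, or if the two outcomes of that ring differ. The two records of an unmarked site coincide.

Let $D_i$ be the set of sites marked before ring $i$. Suppose that $x_i\notin D_i$ and that no large bond joins $x_i$ to $D_i$. Consider $j\leq i$ with $x_j\notin D_i$. Then $\hat\chi_{jy}=\hat\chi'_{jy}$ for all $y\notin D_j$, and in particular for all $y\notin D_i$. No large bond joins $x_j$ to $D_j$, so $\hat v_j=\hat v_j'$. If $j<i$, then also $o_j=o_j'$. Theorem \ref{t.static} therefore gives $|p_i-p_i'|\leq\sum_{u\in D_i}w(x_i,u)$.

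It follows that, in all cases, the conditional probability that $x_i$ becomes marked at ring $i$ is at most
\[
\sum_{u\in D_i}U(x_i,u),\qquad U(z,u):=w(z,u)+\one_{\{\{z,u\}\text{ is large}\}}.
\]
When $x_i$ becomes marked, we use additional randomness to give it a \emph{parent} $u\in D_i$, chosen with probability proportional to $U(x_i,u)$. Given $\cC$ and everything before ring $i$, the probability that $x_i$ becomes marked at ring $i$ with parent $u$ is then at most $U(x_i,u)$.\medskip

{\it Step 3 --} We estimate the probability that a site $y_0\in A$ is ever marked.

If it is, then following parents yields distinct sites $y_0,\dots,y_{n-1}\in\Lambda$ and a site $y_n\notin\Lambda$, together with one ring at each of $y_0,\dots,y_{n-1}$, at decreasing times. For prescribed sites and rings, successive conditioning bounds the probability of this event, given $\cC$, by $\prod_{l=1}^nU(y_{l-1},y_l)$. The bonds involved are distinct. By \eqref{eq.large}, the expectation of this product given the clocks is at most
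\[
\prod_{l=1}^n(w+a)(y_{l-1},y_l)\ \prod_{l=0}^ne^{4\lambda N_{y_l}} .
\]

Given the numbers $N_y$, the ring times are independent and uniform. So the expected number of choices of rings with decreasing times is at most $\frac1{n!}\prod_{l<n}N_{y_l}$. The $N_{y_l}$ are independent, and the mean of $N_ye^{4\lambda N_y}$ is bounded by a constant $K=K(M,T)$. Finally, $\sum_l\varrho(y_{l-1},y_l)\geq\varrho(y_0,S\setminus\Lambda)$. Summing over $y_1,\dots,y_n$ by means of \eqref{eq.M} and Theorem \ref{t.static}(1), we find that $y_0$ is marked with probability at most
\[
e^{-\varrho(y_0,S\setminus\Lambda)}\sum_{n\geq1}\frac{K^{n+1}(C_0+M)^n}{n!}.
\]
Summation over $y_0\in A$ finishes the proof.
\end{proof}

\subsection{Convergence of the quenched laws}
From now on, $C$ denotes constants that depend only on $M$ and the time horizon.

\begin{cor}\label{c.quenched}
Let $A\subset\Lambda\subset\Lambda^1\cap\Lambda^2$, and suppose that $\eta^1=\eta^2$ on $\Lambda$. For every $(A,T)$-local function $F$,
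\[
\EE\big|\bE^J_{\Lambda^1,\eta^1}F-\bE^J_{\Lambda^2,\eta^2}F\big|^2\leq C\|F\|_\infty^2\,\epsilon(A,\Lambda).
\]
The same holds if the $k$-th dynamics uses the couplings $s_b^kJ_b$, where the factors $s_b^k\in[0,1]$ are not random and $s_b^1=s_b^2$ for $b\subset\Lambda$.
\end{cor}

\begin{proof}
Call the two expectations $\Phi_1(J)$ and $\Phi_2(J)$. We let a label run the $k$-th dynamics as follows. For $y\in\Lambda^k$, take $\chi_{xy}$ to be $s^k_{xy}$ times the last outcome with that label at $y$. If there is no such outcome, or if $y\notin\Lambda^k$, take $\chi_{xy}=s^k_{xy}\eta^k_y$.

Let label $1$ run the $k$-th dynamics and label $2$ the $l$-th. Given $J$, the two paths $\sigma^1,\sigma^2$ are independent. So $F(\sigma^1)F(\sigma^2)$ has mean $\EE\,\Phi_k\Phi_l$ under the averaged law. This product is the same function of the records in $A$ for all $k,l\in\{1,2\}$, and the four schemes agree on $\Lambda$. Now apply Theorem \ref{t.compare} to both brackets in
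\[
\EE(\Phi_1-\Phi_2)^2=(\EE\Phi_1^2-\EE\Phi_1\Phi_2)+(\EE\Phi_2^2-\EE\Phi_1\Phi_2).\qedhere
\]
\end{proof}

Let $\Lambda_n$ be the $\varrho$-ball of radius $n$ about a fixed site, so that $\epsilon(A,\Lambda_n)=O(e^{-n})$ for every finite $A$. Write $\bP^J_n$ for the law of the free dynamics in $\Lambda_n$ started from $\omega$.

\begin{proof}[Proof of Theorem \ref{t.main}(1)]
By Corollary \ref{c.quenched}, the differences $\bE^J_{n+1}F-\bE^J_nF$ have summable $L^2$-norms for every local $F$. Hence, for almost every $J$, all finite-dimensional distributions of $\bP^J_n$ at rational times converge.

Every spin jumps only at the rings of a Poisson clock of rate one. So the sequence $(\bP^J_n)$ is tight for the product of the Skorokhod topologies, and its limit points have no fixed times of discontinuity. Therefore, for almost every $J$, the sequence converges weakly to a measure $\bP^J_\omega$, and the finite-dimensional distributions converge at all times. As a limit, $\bP^J_\omega$ can be chosen jointly measurable in $(J,\omega)$.

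Letting $n\to\infty$ in Corollary \ref{c.quenched} gives
\begin{equation}\label{eq.rate}
\EE\big|\bE^J_{\Lambda,\eta}F-\bE^J_\omega F\big|^2\leq C\|F\|_\infty^2\,\epsilon(A,\Lambda)
\end{equation}
whenever $\eta=\omega$ on $\Lambda\supset A$ and the $(A,T)$-local function $F$ depends on finitely many times. Any $(A,T)$-local function can be approximated by such functions, without increasing its supremum norm, in $L^2$ of the sum of the two averaged measures. Thus \eqref{eq.rate} holds for all $(A,T)$-local $F$.
\end{proof}

\subsection{The martingale problem}
We first show that distant spins do not align with the couplings at a given site. For this we use the second label to measure the field.

\begin{lem}\label{l.tail}
Let $x\in\Lambda\subset\Lambda_n$, $\Delta\subset\Lambda_n\setminus\Lambda$ and $t\leq T$. Put $Y=\sum_{y\in\Delta}J_{xy}\sigma_y(t)$. Then
\[
\EE\,\bE^J_n\big[Y^2\wedge1\big]\leq C_x\,\epsilon(\{x\},\Lambda),
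\]
where $C_x$ depends only on $M$, $T$ and $\theta_x$.
\end{lem}

\begin{proof}
We use the time horizon $T+1$. In both schemes, label $1$ runs the free dynamics $\sigma$ in $\Lambda_n$. In the first scheme, put $\chi_{xy}(u,2,\cdot)=\sigma_y(t)$ for $y\in\Delta$ and $u>t$, and let all other coefficients with label $2$ vanish. In the second scheme, all coefficients with label $2$ vanish. The two schemes agree on $\Lambda$.

Let $\mu=\tanh(\theta_x/2)$. If $x$ has at least two rings with label $2$ in $(t,t+1]$, put $Q=(o-\mu)(\tilde o-\mu)$, where $o$ and $\tilde o$ are the outcomes of the first two. Otherwise put $Q=0$. Under the second scheme $Q$ has mean zero. Under the first, its mean is
\[
(1-2e^{-1})\,\EE\,\bE^J_n\Big[\big(\tanh\tfrac{\theta_x+Y}2-\mu\big)^2\Big].
\]
The square is at least $c\,(Y^2\wedge1)$ for some $c=c(\theta_x)>0$. Since $|Q|\leq4$, the assertion follows from Theorem \ref{t.compare}.
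\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(2)]
Letting $n\to\infty$, we see that the bound of Lemma \ref{l.tail} holds under $\bP^J_\omega$ for every finite $\Delta\subset S\setminus\Lambda$. Hence the partial sums
\[
h_x^\Lambda(\sigma(t))=\theta_x+\sum_{y\in\Lambda}J_{xy}\sigma_y(t)
\]
converge in probability as $\Lambda\uparrow S$, uniformly for $t\leq T$. By Chebyshev's inequality and the Borel--Cantelli lemma, for each $t$ they converge almost surely along $(\Lambda_n)$. To obtain a measurable version, we define $h_x(\sigma)=\lim_nh_x^{\Lambda_n}(\sigma)$ where this limit exists in $\R$, and $h_x(\sigma)=0$ elsewhere.

Let $L$ be the process \eqref{eq.mart}, and let $L^m$ be the same process with $h_x^{\Lambda_m}$ in place of $h_x$. Fix rational times $s<t$, and let $G$ be the indicator of an event determined by finitely many spins at finitely many rational times in $[0,s]$. For large $n$ we have $\bE^J_n[G(L^n_t-L^n_s)]=0$. The rates are bounded Lipschitz functions of the field, so Lemma \ref{l.tail} gives
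\[
\lim_{m\to\infty}\ \sup_{n\geq m}\ \EE\big|\bE^J_n[G(L^m_t-L^m_s)]\big|=0 .
\]
For fixed $m$ we let $n\to\infty$, using convergence of the finite-dimensional distributions and dominated convergence. Then we let $m\to\infty$. This shows that $\bE^J_\omega[G(L_t-L_s)]=0$ for almost every $J$.

There are countably many choices of $s$, $t$ and $G$, and the functions $f$ form a vector space of countable dimension. So one null set serves for all of them. Since $L$ is right-continuous and bounded on bounded time intervals, it is a martingale.
\end{proof}

\subsection{The Markov property}

\begin{proof}[Proof of Theorem \ref{t.main}(3)]
Let $f$ depend on the spins in $A$, and let $A\subset\Lambda\subset\Lambda_n$. We use the horizon $T=t+u$ and two replicas that separate at time $t$.

For $y\in\Lambda_n$, let $\sigma^1_y$ be the last outcome with label $1$ at $y$. Let $\sigma^2_y$ be the last outcome among the rings at $y$ with label $1$ up to time $t$ and with label $2$ after time $t$. Both equal $\omega_y$ if there is no such outcome. Choose $\Lambda^1,\Lambda^2\in\{\Lambda,\Lambda_n\}$. For label $k$, take $\chi_{xy}=\sigma^k_y\one_{\Lambda_n}(y)$ up to time $t$ and $\chi_{xy}=\sigma^k_y\one_{\Lambda^k}(y)$ afterwards.

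Under the averaged law, $f(\sigma^1(T))f(\sigma^2(T))$ has mean
\[
\EE\,\bE^J_n\big[\cP^J_{\Lambda^1}(u)f(\sigma(t))\cdot\cP^J_{\Lambda^2}(u)f(\sigma(t))\big].
\]
The four schemes agree on $\Lambda$. As in Corollary \ref{c.quenched}, the quantity
\[
r_n(J)=\big\|\cP^J_{\Lambda_n}(u)f(\sigma(t))-\cP^J_{\Lambda}(u)f(\sigma(t))\big\|_{L^2(\bP^J_n)}
\]
therefore satisfies $\EE\,r_n^2\leq C\|f\|_\infty^2\epsilon(A,\Lambda)$.

Let $G$ be a function of finitely many spins at finitely many times in $[0,t]$. By the Markov property in $\Lambda_n$,
\[
\Big|\bE^J_n\big[G\cdot\big(f(\sigma(t+u))-\cP^J_\Lambda(u)f(\sigma(t))\big)\big]\Big|\leq r_n(J)\,\big(\bE^J_nG^2\big)^{1/2}.
\]
For almost every $J$ we may let $n\to\infty$, simultaneously for all such $G$. These functions are dense in $L^2(\cF_t,\bP^J_\omega)$, so
\[
\big\|\bE^J_\omega[f(\sigma(t+u))\,|\,\cF_t]-\cP^J_\Lambda(u)f(\sigma(t))\big\|_{L^2(\bP^J_\omega)}\leq\liminf_nr_n(J).
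\]
By Fatou's lemma, the square of the left side has mean at most $C\|f\|_\infty^2\epsilon(A,\Lambda)$. This tends to zero as $\Lambda\uparrow S$.
\end{proof}

\section{Examples}\label{sect.ex}

\subsection{Power-law couplings}
Consider the model \eqref{eq.power}. The variables $\eps_{xy}$ may be Gaussian or random signs, or have any other symmetric law of variance one.

\begin{thm}\label{t.power}
Let $\alpha>d/2$ and $\beta\in(0,\infty)$. Then the conclusions of Theorem \ref{t.main} hold. Moreover, let $0<\gamma<2\alpha-d$, let $F$ be $(A,T)$-local, and suppose that $\eta=\omega$ on $\Lambda\supset A$. Then
\[
\EE\big|\bE^J_{\Lambda,\eta}F-\bE^J_\omega F\big|^2\leq C\,|A|\,\|F\|_\infty^2\,\operatorname{dist}(A,\Z^d\setminus\Lambda)^{-\gamma},
\]
where $C$ depends only on $d,\alpha,\beta,\gamma$ and $T$.
\end{thm}

\begin{proof}
Choose $s<2$ with $\alpha s-\gamma>d$. Since $\Psi(t)\leq C_st^s$, we have $a_{xy}\leq C|x-y|^{-\alpha s}$. So \eqref{eq.M} holds for the metric $\varrho(x,y)=\gamma\log(1+|x-y|)$, and \eqref{eq.rate} gives the estimate.
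\end{proof}

For comparison, the part of the initial field $h_0(\omega)$ that comes from distances larger than $R$ has variance of order $R^{-(2\alpha-d)}$.

\subsection{The ring}
The one-dimensional model is often simulated on a ring. Let $S_n=\{-n,\dots,n\}$, and let $d_n$ be the distance modulo $2n+1$. The couplings on $S_n$ are $J^{(n)}_{xy}=\eps_{xy}\,\ell_n(x,y)^{-\alpha}$, where $\ell_n$ is the chord distance on a circle of circumference $2n+1$. We have $\frac12d_n(x,y)\leq\ell_n(x,y)\leq|x-y|$, and $\ell_n(x,y)\to|x-y|$ as $n\to\infty$.

\begin{prop}
Let $d=1$ and $\alpha>\frac12$. For every local $F$, the expectation of $F$ under the dynamics on the ring, started from $\omega$, converges in mean square to $\bE^J_\omega F$.
\end{prop}

\begin{proof}
Let $F$ be $(A,T)$-local and let $0<\gamma<2\alpha-1$. The couplings $J^{(n)}$ on $S_n$ satisfy \eqref{eq.M} with $\varrho=\gamma\log(1+d_n)$ and with $M$ independent of $n$.

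Fix $m$ with $A\subset S_m$. For $n>m$, modify the ring by using $J$ on the bonds inside $S_m$. This changes only the rates in $S_m$, by amounts that tend to zero as $n\to\infty$, uniformly in the configuration. So it changes the expectation of $F$ by $o(1)$, almost surely and in mean square.

The modified ring and the free dynamics in $S_n$ with couplings $J$ both arise from $J^{(n)}$ through non-random factors in $[0,1]$, and these factors agree inside $S_m$. By Corollary \ref{c.quenched}, the two expectations of $F$ have mean square difference $O(m^{-\gamma})$, uniformly in $n>m$. Now let $n\to\infty$, apply Theorem \ref{t.power}, and let $m\to\infty$.
\end{proof}

\subsection{Boundary conditions that depend on the couplings}\label{sect.exotic}
Let $d/2<\alpha\leq d$, $\theta=0$ and $\omega\equiv1$. Then $\sum_y|J_{0y}|=\infty$ almost surely. Given a finite set $\Lambda\ni0$, put $\eta=\omega$ on $\Lambda$, $\eta_y=\operatorname{sign}J_{0y}$ on a finite subset of $\Z^d\setminus\Lambda$, and $\eta_y=0$ elsewhere. If the subset is large enough, then $h_0\geq|\Lambda|$ for all configurations in $\Lambda$. With these boundary conditions, the probability that the spin at the origin flips by time $1$ tends to zero as $\Lambda\uparrow\Z^d$.

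Under $\bP^J_\omega$ this probability is positive. Indeed, the rate $c_0$ is strictly positive, so otherwise the martingale \eqref{eq.mart} with $f(\sigma)=\sigma_0$ would be strictly increasing on $[0,1]$. Hence the supremum in Theorem \ref{t.main}(1) cannot be moved inside the expectation.

\end{document}
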